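\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kb}{\bar{\mathbf{k}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
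\newcommand{\cW}{\mathcal{W}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Kra}{\mathrm{Kra}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Special cycles at tamely and wildly ramified primes]{Special cycles on unitary Rapoport--Zink spaces and Shimura varieties at tamely and wildly ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the reduced locus of special cycles on ramified unitary Rapoport--Zink spaces of signature $(1,n-1)$. The residue characteristic may be $2$, the level is given by any self-dual lattice chain, and the lattice defining the cycle may have any rank. We also study connectedness and irreducibility. For principal polarizations we prove that Kr\"amer's moduli problem is flat in residue characteristic $2$, and we deduce the dimension of special cycles on unitary Shimura varieties at every ramified place of an arbitrary CM extension.
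\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Kudla and Rapoport \cite{KR1} determined the dimension of special cycles on unitary Rapoport--Zink spaces at inert primes, and decided when these cycles are irreducible. Shi \cite[Theorems 1.2 and 1.4]{Shi} did the same at ramified primes. He assumes that $p$ is odd, that the polarization is principal, and that the lattice defining the cycle has full rank. In this paper we remove all three assumptions from the local theorem, and all assumptions on ramification from the global one.

The answer changes in two ways. For $p=2$ and principal polarizations, the dimension no longer depends on a discriminant. At the other levels the cycles need not be equidimensional, and their dimension involves more than the first Jordan block.

For odd $p$, the reduced locus of the Rapoport--Zink space itself was described by Rapoport, Terstiege and Wilson \cite{RTW} at self-dual level, by Wu \cite{Wu} at the exotic smooth levels, and by He, Luo and Shi \cite{HLS} at all vertex levels. See \cite{GHN} for a group-theoretic treatment at parahoric level, and \cite{Mu} for the inert case. Connectedness of special cycles at inert primes is due to Vandenbergen \cite{Va}. For $p=2$, Kirch \cite{Ki} studied the case $n=2$, and Yang \cite{Y} constructed local models at special parahoric level for odd $n$.

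\subsection{Local results}\label{subsec:local}
Let $p$ be any prime and let $F/F_0$ be a ramified quadratic extension of $p$-adic fields with residue field $\bk$. Fix a uniformizer $\pi$ of $F$ and put
\[\pi_0=\pi\bar\pi,\qquad \theta=\pi-\bar\pi,\qquad e=\mathrm{val}_\pi(\theta).\]
The element $\theta$ generates the different. Thus $e=1$ if $p$ is odd, and $e\geq2$ if $p=2$.

Let $(\bV,h)$ be a Hermitian space of dimension $n$. Let $I$ be a non-empty subset of $\{0,\dots,\lfloor n/2\rfloor\}$, and put $k=\max I$. The Rapoport--Zink space $\cN^I$ classifies isogeny chains $(X_i)_{i\in I}$ of framed Hermitian formal modules which satisfy the Kottwitz and wedge conditions of signature $(1,n-1)$, where the polarization of $X_i$ has type $2i$ (Definition \ref{def:RZ}). Its space of special quasi-homomorphisms is $\bV$. The space $\cN^{\{0\}}$ is the one used in \cite{Shi}. Every finitely generated $\Oo_F$-submodule $L\subset\bV$ defines a special cycle $\cZ(L)\subset\cN^I$, and $\cZ(0)=\cN^I$.

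Suppose that $L$ is integral, i.e., $h(L,L)\subseteq\Oo_F$. Choose an orthogonal splitting
\begin{equation}\label{eq:Jordan}
L=L_0\perp L_1\perp L_{\geq2},
\end{equation}
where $L_0$ is self-dual, $L_1$ is $\pi$-modular, and $h(L_{\ge2},L_{\ge2})\subseteq\pi^2\Oo_F$. Let $\bV_2$ be the orthogonal complement of $L_0\perp L_1$ in $\bV$, and put
\[m=n-\rank L_0,\qquad \mu=\tfrac12\rank L_1,\qquad r=\dim\bV_2=m-2\mu.\]
A Hermitian space of dimension $2a$ is called split if $(-1)^a$ times its determinant is a norm. Define
\[d=d(L)=\begin{cases}m/2-1&\text{if $p$ is odd, $m$ is even and $\bV_2$ is non-split},\\ \lfloor m/2\rfloor&\text{otherwise.}\end{cases}\]
Put $\epsilon=1$ if the following three conditions hold, and $\epsilon=0$ otherwise:
\begin{equation}\label{eq:epsilon}
\begin{gathered}
p=2\text{ and $m$ is even};\qquad h(x,x)\in\pi_0^2\Oo_{F_0}\text{ for all }x\in L_{\geq2};\\
e\geq3\text{ or $\bV_2$ is split}.
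\end{gathered}
\end{equation}
By Lemmas \ref{lem:minimal} and \ref{lem:deep}, $d$ and $\epsilon$ do not depend on the splitting. Put $\epsilon_t=1$ if $p=2$, $m$ is even and $t>\mu$, and put $\epsilon_t=\epsilon$ in all other cases. Finally, let $t^-$ be the largest element of $I$ smaller than $t$, let $t^+$ be the smallest element of $I$ larger than $t$, and set
\[\alpha(t)=t+t^-,\qquad \beta(t)=m-1-\max(t,\mu)-t^++\epsilon_t.\]
Here $\alpha(t)=0$ if $t^-$ does not exist, and $\beta(t)=0$ if $t^+$ does not exist.

\begin{theorem}\label{thm:A}
The cycle $\cZ(L)\subset\cN^I$ is non-empty if and only if $L$ is integral and $2k\leq m$. In that case the following hold.
\begin{enumerate}
\item If $p$ is odd, $m=2k$ and $\bV_2$ is split, then $\dim\cZ(L)_\red=\alpha(d)$. In every other case
\[\dim\cZ(L)_\red=\max_{0\leq t\leq d}\bigl(\alpha(t)+\beta(t)\bigr).\]
\item If $I=\{0\}$, then $\cZ(L)_\red$ is purely of dimension $d$. Its irreducible components are indexed by the vertex lattices of type $2d$ containing $L$.
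\item If $p=2$ or $2k<m$, then $\cZ(L)$ is connected.
\item Assume that $I=\{0\}$ or $I\neq\{d\}$. Then $\cZ(L)_\red$ is irreducible if and only if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $r\leq1$;
\item $r=2$, $p=2$ and $\epsilon=0$;
\item $r=2$, $p$ is odd, $\bV_2$ is non-split and $I=\{0\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For odd $p$, $I=\{0\}$ and $\rank L=n$, this recovers \cite[Theorem 1.2]{Shi}. The dimension formula and the irreducibility criterion given there both fail for $p=2$. For example, take $F/F_0=\Q_2(\sqrt{-1})/\Q_2$, $n=2$ and $I=\{0\}$. The Gram matrices $\mathrm{diag}(2,2)$ and $\mathrm{diag}(2,-2)$ both give an irreducible curve. The rules for odd $p$ would predict a point and a reducible curve respectively.

At a vertex level the theorem takes the following form.

\begin{corollary}\label{cor:vertex}
Let $L$ be integral and $I=\{k\}$ with $0<k<d$. Then
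\[\dim\cZ(L)_\red=\max\{d+k,\ m-1-\mu-k+\epsilon\},\]
and $\cZ(L)_\red$ has an irreducible component of dimension $d+k$.
\end{corollary}

So purity fails, for instance, when $k=1$, $m=7$ and $\mu=0$. For $L=0$ and odd $p$, the two numbers in the corollary are the dimensions of the maximal strata of \cite{HLS}.

For odd $p$, the space $\cN^{\{0\}}$ is flat by \cite{P}, and flatness at other levels is studied in \cite{Sm1,Sm2}. For $p=2$ one might suspect that the additional dimension comes from points which do not lift to characteristic zero. The next theorem excludes this. Let $\cN^\Kra\to\cN^{\{0\}}$ be Kr\"amer's modification \cite{Kr}, see Section \ref{sec:flat}.

\begin{theorem}\label{thm:B}
For every $p$, the formal scheme $\cN^\Kra$ is flat over $\Oo_{\breve F}$ of relative dimension $n-1$, with at most hypersurface singularities. The space $\cN^{\{0\}}$ and its flat closure have the same reduced locus.
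\end{theorem}

We do not prove an analogue of Theorem \ref{thm:B} for $p=2$ and $I\neq\{0\}$. In that case Theorem \ref{thm:A} is a statement about the moduli problem of Definition \ref{def:RZ}.

\subsection{Global results}
Let now $F/F_0$ be any CM extension, with a CM type $\Phi$ and an element $\varphi_0\in\Phi$. Let $E\subset\mathbb C$ be a number field containing all conjugates of $F$. Let $\cM$ be the flat integral model over $\Oo_E$ of the moduli space of pairs $(A_0,A)$ of principally polarized abelian varieties with $\Oo_F$-action, where $A$ has signature $(1,n-1)$ at $\varphi_0$ and $(0,n)$ at the other elements of $\Phi$. See Section \ref{sec:global} for the definition.

\begin{theorem}\label{thm:C}
Let $T$ be a totally positive definite Hermitian $n\times n$ matrix over $\Oo_F$. Let $\nu$ be a finite place of $E$, and suppose that the place $v_0$ of $F_0$ induced by $\nu$ and $\varphi_0$ ramifies in $F$. Then the fiber of $\cZ(T)$ over $\nu$ is empty or purely of dimension $d(L_{v_0})$. Here $L_{v_0}$ is the $\Oo_{F,v_0}$-lattice with Gram matrix $T$. In particular, if $v_0\mid2$ this dimension is $\lfloor m/2\rfloor$, where $m$ is the corank of $T$ modulo the prime of $F$ above $v_0$.
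\end{theorem}

In \cite[Theorem 1.4]{Shi}, every place of $F_0$ that ramifies in $F$ is assumed to be odd and unramified over $\Q$. Theorems \ref{thm:A} and \ref{thm:B} remove the first assumption. The second is removed by the comparison theorem of Luo, Mihatsch and Zhang \cite{LMZ}.

Section \ref{sec:RZ} covers $\cN^I_\red$ by products of varieties of flags. Special cycles lead to such varieties in degenerate spaces, which we study in Section \ref{sec:flags}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:cycles}, \ref{sec:flat} and \ref{sec:global} respectively.

\section{Rapoport--Zink spaces}\label{sec:RZ}
We use the notation of Section \ref{subsec:local} until the end of Section \ref{sec:flat}. We write $\breve F$ and $\breve F_0$ for the completed maximal unramified extensions, $\kb$ for their residue field, and $\sigma$ for the Frobenius.

\subsection{The moduli problem}
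We work with strict formal $\Oo_{F_0}$-modules of relative slope $\frac12$, and with their relative displays, crystals and duals, see \cite{ACZ} and \cite[Section 3]{KRZ}. These displays and their duals are nilpotent, so the theory applies for all $p$. A polarization is an isogeny $\lambda:X\to X^\vee$ with $\lambda^\vee=-\lambda$. In the presence of an action $\iota$ of $\Oo_F$, we require its Rosati involution to induce the conjugation.

Let $\bY$ be the formal $\Oo_{F_0}$-module of dimension $1$ and relative height $2$ over $\kb$, with an $\Oo_F$-action and a principal polarization $\lambda_\bY$. Let $\cY$ be its canonical lift of signature $(0,1)$. Let $\bX=\bY^n$, with a principal polarization $\lambda_\bX$ given by a diagonal matrix over $\Oo_{F_0}$. The space
\[\bV=\Hom_{\Oo_F}(\bY,\bX)\otimes\Q\]
carries the Hermitian form $h(x,y)=\lambda_\bY^{-1}y^\vee\lambda_\bX x$. Since $\pi_0$ is a norm, every Hermitian space arises in this way.

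\begin{definition}\label{def:RZ}
The formal scheme $\cN^{\{i\}}$ over $\Spf\Oo_{\breve F}$ classifies tuples $(X,\iota,\lambda,\varrho)$ as follows.
\begin{enumerate}
\item $X$ is a strict formal $\Oo_{F_0}$-module of dimension $n$ and relative height $2n$, with an $\Oo_F$-action $\iota$. On $\Lie X$, the operator $\iota(\pi)$ has characteristic polynomial $(T-\pi)(T-\bar\pi)^{n-1}$, and $\bigwedge^2(\iota(\pi)-\bar\pi)=0$ and $\bigwedge^n(\iota(\pi)-\pi)=0$.
\item $\lambda$ is a polarization whose kernel has order $|\bk|^{2i}$ and is killed by $\iota(\pi)$.
\item $\varrho$ is an $\Oo_F$-linear quasi-isogeny from $X$ to $\bX$ over the special fiber, with $\varrho^*\lambda_\bX=\lambda$.
\end{enumerate}
We let $\cN^I\subset\prod_{i\in I}\cN^{\{i\}}$ be the closed locus where $\varrho_i^{-1}\varrho_j$ lifts to an isogeny $X_j\to X_i$ for all $i<j$ in $I$. The special cycle $\cZ(L)\subset\cN^I$ is the closed locus where, for all $x\in L$, the map $\varrho_k^{-1}x$ lifts to a homomorphism $\cY\to X_k$.
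\end{definition}

These are formal schemes locally formally of finite type, see \cite{RZ}.

Put $\breve\bV=\bV\otimes_F\breve F$ and $\tau=1\otimes\sigma$. For a lattice $M$ in $\bV$ or $\breve\bV$, let $M^\sharp$ be its dual with respect to $h$. We call $M$ a \emph{vertex lattice} if $\pi M^\sharp\subseteq M\subseteq M^\sharp$, and we call the length of $M^\sharp/M$ its type. This is the convention of \cite{HLS}, and it is dual to that of \cite{Shi}. For $\Lambda\subset\bV$ we write $\breve\Lambda=\Lambda\otimes_{\Oo_F}\Oo_{\breve F}$.

A lattice $M\subset\breve\bV$ is \emph{stable} if $\tau M=M$, or equivalently if it is of the form $\breve\Lambda$. It is \emph{almost stable} if $(M+\tau M)/M$ has length at most $1$. We use the same words for subspaces of $W\otimes\kb$, where $W$ is a finite-dimensional $\bk$-vector space and $\tau=1\otimes\sigma$. Since $M$ and $\tau M$ have the same volume, an inclusion between them is an equality. The dual of an almost stable lattice is almost stable.

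\begin{proposition}\label{prop:points}
The set $\cN^I(\kb)$ is the set of decreasing chains $(M_i)_{i\in I}$, where $M_i\subset\breve\bV$ is an almost stable vertex lattice of type $2i$. Such a chain lies in $\cZ(L)$ if and only if $L\subseteq M_k$.
\end{proposition}
\begin{proof}
For odd $p$ compare \cite[Proposition 2.4]{RTW}. The Dieudonn\'e module of $\bY$ is free of rank one over $\Oo_{\breve F}$. Let $\mathbf y$ be a generator. Then $\mathbf V\mathbf y=\pi u'\mathbf y$, and the polarization form is $\langle a\mathbf y,b\mathbf y\rangle=u\tr(\theta^{-1}a\bar b)$, for units $u'\in\Oo_{\breve F}^\times$ and $u\in\Oo_{\breve F_0}^\times$. The map $x\otimes a\mapsto x(a\mathbf y)$ identifies $\breve\bV$ with the isocrystal of $\bX$. Under this identification
\begin{equation}\label{eq:form}
\mathbf V=\pi u'\tau^{-1},\qquad\langle x,y\rangle=u\tr\bigl(\theta^{-1}h(x,y)\bigr).
\end{equation}
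Hence $M^\sharp$ is also the dual of $M$ for $\langle\,,\rangle$. Condition (ii) of Definition \ref{def:RZ} therefore says that the Dieudonn\'e module $M$ of $X$ is a vertex lattice of type $2i$.

Over $\kb$, condition (i) says that $\pi$ has rank at most one on $M/\pi\tau^{-1}M$. This means that $M$ is almost stable. Conversely, an almost stable lattice is preserved by $\pi\tau^{\pm1}$, so it is a Dieudonn\'e module. The remaining assertions follow from Dieudonn\'e theory.
\end{proof}

\subsection{The reduced locus}
We need a version of the ``crucial lemma'' of \cite{RTW,HLS} for chains and for all $p$. It follows from the next observation.

\begin{lemma}\label{lem:cut}
Let $R$ be a stable lattice, and let $M\subseteq M'$ be almost stable lattices.
\begin{enumerate}
\item At least one of $M\cap R$ and $M+R$ is stable.
\item If $M+R$ is stable and $M'+R$ is not, then $(M+R)\cap M'$ is stable.
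\end{enumerate}
The same holds for subspaces.
\end{lemma}
\begin{proof}
If $M\cap R$ is not stable, then it is not contained in $\tau M$. Hence $M+\tau M=\tau M+(M\cap R)$, and so $M+R\subseteq\tau(M+R)$. This proves (i). For (ii), apply (i) to $M'$ and the stable lattice $M+R$.
\end{proof}

Two lattices or subspaces are \emph{comparable} if one contains the other. For a vertex lattice $\Lambda\subset\bV$, let $\cN_\Lambda\subset\cN^I(\kb)$ be the set of chains all of whose members are comparable with $\breve\Lambda$.

\begin{proposition}\label{prop:cover}
The sets $\cN_\Lambda$ cover $\cN^I(\kb)$.
\end{proposition}
\begin{proof}
Let $(M_i)$ be a point. The lattices $\pi^aM_i$ and $\pi^aM_i^\sharp$, for $a\in\Z$ and $i\in I$, form a periodic chain $\mathcal C$ of almost stable lattices. We claim that some stable lattice $A$ is comparable with all members of $\mathcal C$. We may assume that no member is stable. Fix any stable lattice $R$. Then $M+R$ equals $R$ for small $M\in\mathcal C$, and it equals $M$ for large $M\in\mathcal C$. So Lemma \ref{lem:cut}(ii) applies to two consecutive members and gives a stable lattice between them. This proves the claim.

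After scaling we have $M_k\subseteq A\subseteq M_k^\sharp$ or $\pi M_k^\sharp\subseteq A\subseteq M_k$. In the first case $A\cap A^\sharp$ is integral and contains $M_k$, so it is a vertex lattice. In the second case $A+\pi A^\sharp$ lies in $M_k$ and contains $\pi(A+\pi A^\sharp)^\sharp=A\cap\pi A^\sharp$, so it is a vertex lattice. In both cases this vertex lattice is stable and comparable with all members of $\mathcal C$.
\end{proof}

Let $W$ be a $\bk$-vector space with a symmetric or alternating form, possibly degenerate. Let $J=\{j_1<\dots<j_u\}$ be a set of positive integers. We write $X(W,J)$ for the projective variety of flags
\[U_1\subset\dots\subset U_u\subset W\otimes\kb,\qquad\dim U_i=j_i,\]
whose members are totally isotropic and almost stable. By convention $X(W,\emptyset)$ is a point.

Let $\Lambda\subset\bV$ be a vertex lattice. The form $\pi h$ induces a non-degenerate form on $\Lambda^\sharp/\Lambda$. It is alternating also for $p=2$, because
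\begin{equation}\label{eq:parity}
F_0\cap\pi^{-1}\Oo_F=\Oo_{F_0}.
\end{equation}
So the type of $\Lambda$ is an even number $2t$. The vertex lattices $M\supseteq\Lambda$ correspond to the totally isotropic subspaces $M/\Lambda$ of $\Lambda^\sharp/\Lambda$.

The form $h$ induces a non-degenerate symmetric form on
\[V_\Lambda=\Lambda/\pi\Lambda^\sharp.\]
The vertex lattices $M\subseteq\Lambda$ correspond to the totally isotropic subspaces $U=\pi M^\sharp/\pi\Lambda^\sharp$ of $V_\Lambda$, and $M$ is the inverse image of $U^\perp$. The same statements hold over $\kb$. Put
\[J_t=\{t-i\mid i\in I,\ i<t\},\qquad J'_t=\{i-t\mid i\in I,\ i>t\}.\]
We obtain a bijection
\begin{equation}\label{eq:NLambda}
X(\Lambda^\sharp/\Lambda,J_t)\times X(V_\Lambda,J_t')\longrightarrow\cN_\Lambda.
\end{equation}
From now on we identify reduced schemes locally of finite type over $\kb$ with their spaces of $\kb$-points.

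\begin{proposition}\label{prop:closed}
The $\cN_\Lambda$ form a locally finite family of closed subsets of $\cN^I_\red$, and \eqref{eq:NLambda} is a homeomorphism.
\end{proposition}
\begin{proof}
Over a perfect $\kb$-algebra, the same construction turns flags of direct summands into chains of projective modules over the relative Witt ring. These are preserved by $\mathbf F$ and $\mathbf V$ and define nilpotent displays, hence formal modules by \cite{ACZ}. So \eqref{eq:NLambda} is induced by a morphism from the perfection of its source. This morphism factors through a finite Frobenius cover of the source. That cover is projective, so \eqref{eq:NLambda} is a homeomorphism onto a closed subset.

On a quasi-compact open subset of $\cN^I_\red$, the lattices $M_k$ lie between two fixed lattices. A vertex lattice comparable with $M_k$ lies between $\pi M_k^\sharp$ and $M_k^\sharp$. This gives local finiteness.
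\end{proof}

\section{Almost stable flags in degenerate spaces}\label{sec:flags}
In this section $W$ is a $\bk$-vector space with a form of one of two kinds: either the form is alternating, or $p$ is odd and the form is symmetric. Let $R$ be its radical, and put
\[\bar W=W/R,\qquad \ell=\dim R,\qquad s=\dim\bar W.\]
We also write $R$ for $R\otimes\kb$. For a non-empty set $J=\{j_1<\dots<j_u\}$ define
\[\delta=\delta(W,J)=\begin{cases}\dim W-j_1&\text{in the alternating case},\\ \dim W-j_1-1&\text{in the symmetric case}.\end{cases}\]
Let $X^\circ(W,J)\subset X(W,J)$ be the set of flags such that every $U_i\cap R$ is stable but no $U_i$ is stable. It is empty if $s\leq1$.

\begin{proposition}\label{prop:flags}\leavevmode
\begin{enumerate}
\item If $X^\circ(W,J)$ is non-empty, it has dimension $\delta$.
\item Put $b=\max(1,j_u-\ell)$. Then $X^\circ(W,J)$ is non-empty if $2b<s$. It is also non-empty if $2b=s$ and $\bar W$ is either alternating, or symmetric and non-split.
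\item If $R=0$, then $\dim X(W,J)\leq\delta$. If moreover $W$ is alternating and $2j_u\leq\dim W$, then $X(W,J)$ is irreducible of dimension $\delta$.
\item If a connected component of $X(W,J)$ is contained in $X^\circ(W,J)$, then we are in the symmetric case and $j_u=\ell+s/2$.
\end{enumerate}
\end{proposition}

The proof uses the following standard application of Lang's theorem.

\begin{lemma}\label{lem:Lang}
Let $G$ be a connected smooth algebraic group acting on a variety, all defined over $\bk$. Let $y$ be a $\kb$-point with orbit $O$ and reduced stabilizer $G_y$. For a locally closed $G_y$-stable subset $S\subseteq\tau O$, put
\[X_S=\{gy\mid g^{-1}\tau(gy)\in S\}\subseteq O.\]
Then $\dim X_S=\dim S$, and $X_S$ is equidimensional if $S$ is. If $S'$ is a dense subset of $S$ of the same kind, then $X_{S'}$ is dense in $X_S$. If $S$ is irreducible and contains $y$, then every connected component of $X_S$ contains a point fixed by $\tau$.
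\end{lemma}
\begin{proof}
Consider the maps $G\to O$, $g\mapsto gy$, and $f:G\to\tau O$, $g\mapsto g^{-1}\tau(g)\tau(y)$. The Lang map is finite, \'etale and surjective. So both maps are faithfully flat, with fibers purely of dimension $\dim G_y$. The sets $X_S$ and $S$ have the same inverse image in $G$. This proves all assertions but the last.

The map $f$ is the composite of the Lang map, the projection $G\to G/G_{\tau y}^0$, and a finite flat map. The projection is smooth with connected fibers. Hence, if $S$ is irreducible, every irreducible component of $f^{-1}(S)$ maps onto $S$. If also $y\in S$, each such component contains an element $g$ with $\tau(gy)=gy$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flags}]
Let $G$ be the identity component of
\[\Aut(W)=(\mathrm{GL}(R)\times\Aut(\bar W))\ltimes\Hom(\bar W,R).\]
For a totally isotropic flag $y=(U_i)$ of type $J$, put $a_i=\dim(U_i\cap R)$ and $b_i=j_i-a_i$. The group $\Hom(\bar W,R)$ acts transitively on the flags which induce given flags in $R$ and $\bar W$. By Witt's theorem, the $\Aut(W)$-orbit of $y$ is therefore determined by the $a_i$. It is a single $G$-orbit, except in the symmetric case with $2b_u=s$. In that case it consists of two $G$-orbits, distinguished by the family of the Lagrangian image of $U_u$ in $\bar W$. Reflections exchange these two orbits, and $\tau$ exchanges them exactly when $\bar W$ is non-split. Write $O=Gy$.

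Suppose that $b_1\geq1$, which holds whenever $O$ meets $X^\circ(W,J)$. Let $\Gamma_y$ be the set of totally isotropic flags $(U'_i)$ of type $J$ such that
\[\dim(U_i\cap U_i')=j_i-1,\qquad U'_i\cap R=U_i\cap R\qquad\text{for all }i.\]
Then $X^\circ(W,J)\cap O=X_S$ for $S=\Gamma_y\cap\tau O$, and this $S$ is open and closed in $\Gamma_y$.

Let $T_y$ be the projective variety classifying the following successive choices.
\begin{enumerate}[label=(\arabic*)]
\item An increasing chain of hyperplanes $U_i^-\subset U_i$ with $U_i\cap R\subseteq U_i^-$. Choosing them in increasing order gives a tower of projective bundles of dimension $b_u-1$.
\item An isotropic line $U_u'/U_u^-$ in $(U_u^-)^\perp/U_u^-$. This space has dimension $\dim W-b_u-j_u+2$, and its form has rank $s-2b_u+2\geq2$.
\item For $i=u-1,\dots,1$, a line $U_i'/U_i^-$ in $U'_{i+1}/U_i^-$. This is a tower of projective bundles of relative dimension $j_u-j_1$.
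\end{enumerate}
Thus $T_y$ is purely of dimension $\delta$. It is irreducible except in the symmetric case with $2b_u=s$. Let $\Gamma'_y$ be its image under the map to the flags $(U'_i)$. Then $\Gamma_y$ is open in $\Gamma_y'$. The map $T_y\to\Gamma_y'$ is bijective over $\Gamma_y$, because there $U_i^-=U_i\cap U_i'$. So $\Gamma_y$ is empty or purely of dimension $\delta$. By Lemma \ref{lem:Lang} the same is true of $X^\circ(W,J)\cap O$. This proves (i).

Choose $v\in U_1\setminus R$ and an isotropic vector $v'$ with $(v,v')\neq0$. Put $x=v'-v$ and
\[g(z)=z+\frac{(z,x)}{(v,v')}\,x.\]
This is a symplectic transvection or a reflection. It fixes $R$ pointwise and sends $v$ to $v'\notin U_u$. Hence $gy\in\Gamma_y$. Under the hypotheses of (ii) there is a flag $y$ with $a_i=\min(\ell,j_i-1)$. It has $b_1\geq1$ and $b_u=b$, and $gy\in\tau O$ by the first paragraph. This proves (ii).

Suppose that $R=0$. Then $\Gamma'_y$ consists of all totally isotropic flags with $\dim(U_i\cap U_i')\geq j_i-1$ for all $i$. Indeed, for such a flag we can choose the $U_i^-\subseteq U_i\cap U_i'$ in increasing order. So $X(W,J)\cap O=X_{\Gamma'_y\cap\tau O}$, which has dimension at most $\delta$.

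If moreover $W$ is alternating, there is a single orbit $O$. The variety $\Gamma_y'$ is irreducible of dimension $\delta$, so it contains a dense $G_y$-orbit $S\subseteq\Gamma_y$. The generalized Deligne--Lusztig variety $X_S$ is dense in $X(W,J)$. By \cite{BR}, it is irreducible unless the double coset defining $S$ lies in a proper parabolic subgroup containing $G_y$. Such a subgroup fixes some $U_i$, whereas $U_i'\neq U_i$ on $S$. This proves (iii).

Finally let $Z$ be a component as in (iv). Choose $O$ of minimal dimension among the orbits meeting $Z$. Suppose that $W$ is alternating or that $2b_u<s$. Then $\tau O=O$. The set $S=\Gamma_y'\cap O$ is open in $\Gamma_y'$, so it is irreducible, and it contains $y$. We have $Z\cap O\subseteq X_S\subseteq X(W,J)$. By Lemma \ref{lem:Lang}, $Z$ contains a stable flag, which is a contradiction.

So we are in the symmetric case with $2b_u=s$. The set $Z\cap O$ is projective by the choice of $O$, and it has dimension $\delta$. Send each of its points to the induced flags in $R$ and $\bar W$. The fibers of this map are finite, since they are projective and lie in orbits of a unipotent group. The flag in $R$ is stable, so it takes finitely many values. Applying (iii) to $\bar W$ gives
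\[\delta\leq s-b_1-1=\delta-(\ell-a_1).\]
Hence $a_1=a_u=\ell$, and $j_u=\ell+s/2$.
\end{proof}

\section{Special cycles on Rapoport--Zink spaces}\label{sec:cycles}
\subsection{Hermitian lattices}
Suppose that $h(L,L)\subseteq\pi^j\Oo_F$. Then $\pi^{-j}h$ induces a bilinear form on $L/\pi L$, which is symmetric for even $j$ and alternating for odd $j$. The lattice $L$ is $\pi^j$-modular if this form is non-degenerate. A $\pi^j$-modular lattice is an orthogonal direct summand of every larger lattice on which $h$ takes values in $\pi^j\Oo_F$. Lifting a complement of the radical, first for $j=0$ and then for $j=1$, gives \eqref{eq:Jordan}.

If $\cZ(L)$ has a point $(M_i)$, then $L\subseteq M_k$ is integral and $\breve L_0$ is an orthogonal summand of $M_k$. Hence $2k\leq m$. From now on we assume that $L$ is integral and that $2k\leq m$.

For a vertex lattice $\Lambda\supseteq L$ put $\cZ_\Lambda=\cZ(L)_\red\cap\cN_\Lambda$. Then
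\begin{equation}\label{eq:Zcover}
\cZ(L)_\red=\bigcup_{\Lambda\supseteq L}\cZ_\Lambda.
\end{equation}
Indeed, let $(M_i)\in\cZ(L)_\red$, and choose by Proposition \ref{prop:cover} a vertex lattice $\Lambda$ with $(M_i)\in\cN_\Lambda$. If $M_k\subseteq\breve\Lambda$, then $\Lambda$ contains $L$. Otherwise we can replace $\Lambda$ by the vertex lattice $\Lambda+L$, which lies in $M_k$.

All lattices occurring in \eqref{eq:Zcover} have $L_0$ as an orthogonal summand. Removing it identifies the varieties of flags describing the $\cZ_\Lambda$ with those for $L_1\perp L_{\geq2}\subset L_0^\perp$. It does not change $m,\mu,r,d$ or $\epsilon$. \emph{So we assume in the rest of this section that $L_0=0$ and $n=m$.}

For odd $p$, a $\pi$-modular lattice spans a split space \cite[Proposition 8.1]{J}, and a unit is a norm exactly when it is a square. So if $p$ is odd and $m$ is even, the spaces $\bV$, $\bV_2$ and the quadratic spaces $V_\Lambda$ are all split or all non-split.

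For $p=2$, the function $v\mapsto(v,v)$ on a symmetric space over $\bk$ is the square of a linear form. Its zeros form a subspace of codimension at most one, whose formation commutes with the extension to $\kb$. The form is alternating on this subspace.

\begin{definition}
A vertex lattice $\Lambda\supseteq L$ is \emph{minimal} if no smaller vertex lattice contains $L$. It is \emph{deep} if $L\subseteq\pi\Lambda^\sharp$. For $p=2$, an integral lattice is \emph{even} if $h(x,x)\in\pi_0\Oo_{F_0}$ for all its elements $x$.
\end{definition}

A vertex lattice contained in a deep lattice is again deep, and in particular it contains $L$. For any vertex lattice $\Lambda\supseteq L$, the image $\bar L$ of $L$ in $V_\Lambda$ is totally isotropic. Let $\Lambda^\flat\subseteq\Lambda$ be the corresponding vertex lattice. Then
\[\pi(\Lambda^\flat)^\sharp=L+\pi\Lambda^\sharp,\qquad V_{\Lambda^\flat}=\bar L^\perp/\bar L.\]
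So $\Lambda^\flat$ is the largest deep lattice contained in $\Lambda$.

\begin{lemma}\label{lem:minimal}\leavevmode
\begin{enumerate}
\item Every integral lattice, of any rank, in a Hermitian space lies in a self-dual lattice.
\item A vertex lattice $\Lambda\supseteq L$ is minimal if and only if it has type $2d$. In this case $\Lambda$ is deep and $V_\Lambda$ is anisotropic.
\item Any two minimal lattices are joined by a sequence of minimal lattices in which consecutive terms are distinct and lie in a common deep lattice of type $2d-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge the given lattice to a maximal integral lattice $\Lambda$ of full rank. If $\Lambda\neq\Lambda^\sharp$, choose $x\in\Lambda^\sharp\setminus\Lambda$ with $\pi x\in\Lambda$. By \eqref{eq:parity}, $\Lambda+\Oo_Fx$ is integral. This contradiction proves (i).

If $\Lambda$ is minimal, then $\Lambda=\Lambda^\flat$. So it has no proper vertex sublattice at all, and $V_\Lambda$ is anisotropic. For $p=2$ this forces $\dim V_\Lambda\leq1$. For odd $p$ it forces $\dim V_\Lambda\leq2$, with equality exactly when $m$ is even and $\bV$ is non-split. So $\Lambda$ has type $2d$. Every vertex lattice containing $L$ contains a minimal one, so (ii) follows.

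For (iii) we use Kneser's neighbor construction. Let $\Lambda\neq\Lambda'$ be minimal, and put $P=\pi\Lambda^\sharp$ and $P'=\pi\Lambda'^\sharp$. Choose $x\in P'\setminus P$ with $\pi x\in P$, so that $x\in\Lambda^\sharp$. Since $h(x,x)\in\pi\Oo_F$ and $V_\Lambda$ is anisotropic, we have $x\notin\Lambda$. Hence $\Lambda_x=\Lambda+\Oo_Fx$ is a vertex lattice of type $2d-2$. It is deep, because
\[\pi\Lambda_x^\sharp=\{y\in P\mid h(x,y)\in\pi\Oo_F\}\supseteq P\cap P'\supseteq L.\]
The vector $x$ spans an isotropic line in $V_{\Lambda_x}$. This line defines a minimal lattice $\Lambda''\subset\Lambda_x$, and $\pi\Lambda''^\sharp$ contains $P\cap P'$ and $x$. We conclude by induction on the length of $P'/(P\cap P')$.
\end{proof}

\begin{lemma}\label{lem:deep}
A deep lattice of type $2c$ exists if and only if $\mu\leq c\leq d$. For $p=2$ and such $c$, an even deep lattice of type $2c$ exists if and only if $\epsilon_c=1$.
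\end{lemma}
\begin{proof}
Put $K=\pi^{-1}L_{\geq2}$, an integral lattice in $\bV_2$. If $\Lambda$ is deep, then $L_1$ is an orthogonal summand of $\pi\Lambda^\sharp$. So the deep lattices are the lattices $L_1\perp\Lambda_2$, where $\Lambda_2\subset\bV_2$ is a vertex lattice with $K\subseteq\Lambda_2^\sharp$. Their type is at least $2\mu$. Those of type $2\mu$ correspond to self-dual lattices $\Lambda_2\supseteq K$, which exist by Lemma \ref{lem:minimal}(i). Between such a deep lattice and a minimal lattice inside it there are vertex lattices of all intermediate types. This proves the first assertion.

Let $p=2$. A vertex lattice $\Lambda$ is even if and only if $V_\Lambda$ is alternating. This is impossible for odd $m$, so let $m$ be even. If $\Lambda$ is not even, the hyperplane $H$ of isotropic vectors in $V_\Lambda$ is alternating of odd dimension. Hence $H^\perp\subseteq H$, and
\[\Lambda^{\mathrm{ev}}=\{x\in\Lambda\mid h(x,x)\in\pi_0\Oo_{F_0}\}\]
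is an even vertex lattice of colength one in $\Lambda$. So even deep lattices exist for all $c$ with $\mu<c\leq d$.

It remains to show that $K$ lies in an even self-dual lattice of $\bV_2$ if and only if $\epsilon=1$. We use the standard facts
\[\tr(\pi^j\Oo_F)=\pi_0^{\lfloor(j+e)/2\rfloor}\Oo_{F_0},\qquad1+\pi_0^e\Oo_{F_0}\subset\mathrm{Nm}(F^\times).\]
An even self-dual lattice is an orthogonal sum of planes with Gram matrices $\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$, where $a,b\in\pi_0\Oo_{F_0}$. If $e=2$, then $1-ab$ is a norm, so the lattice spans a split space. This proves that \eqref{eq:epsilon} is necessary.

Conversely, assume \eqref{eq:epsilon}, and let $\Lambda_2\supseteq K$ be self-dual but not even. Then $K\subseteq\Lambda_2^{\mathrm{ev}}=\Lambda_3\perp P$, where $\Lambda_3$ is even and self-dual and $P$ is a $\pi$-modular plane. It suffices to find $x\in P^\sharp\setminus P$ with $h(x,x)\in\pi_0\Oo_{F_0}$, since then $\Lambda_2^{\mathrm{ev}}+\Oo_Fx$ is even and self-dual. If $e\geq3$, then $h(x,x)$ modulo $\pi_0$ is the square of a linear form on the plane $P^\sharp/P$, so it has a non-trivial zero. If $e=2$ and $\bV_2$ is split, then $P$ spans a split plane, and we can take $x$ isotropic.
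\end{proof}

\subsection{Decomposition of the special cycle}
Let $\Lambda\supseteq L$ be a vertex lattice of type $2t$. If $p$ is odd, let $W_\Lambda$ be the symmetric space $\bar L^\perp\subseteq V_\Lambda$. If $p=2$, let $W_\Lambda$ be the alternating space of isotropic vectors in $\bar L^\perp$. The condition $L\subseteq M_k$ is automatic on $\cN_\Lambda$ if $t\geq k$. If $t<k$, it says that the flag in $V_\Lambda$ is orthogonal to $\bar L$. So \eqref{eq:NLambda} gives a homeomorphism
\begin{equation}\label{eq:ZLambda}
\cZ_\Lambda\cong X(\Lambda^\sharp/\Lambda,J_t)\times X(W_\Lambda,J'_t).
\end{equation}
By Proposition \ref{prop:flags}(iii), the first factor is irreducible of dimension $\alpha(t)$.

For $t<k$, let $\cZ_\Lambda^\circ$ be the subset obtained by replacing the second factor by $X^\circ(W_\Lambda,J_t')$. If $\Lambda^\flat$ has type $2c$, then $\dim\bar L^\perp=m-t-c$. Since $\min J'_t=t^+-t$, we get
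\begin{equation}\label{eq:delta}
\delta(W_\Lambda,J'_t)=m-1-c-t^++\begin{cases}1&\text{if $p=2$ and $\Lambda^\flat$ is even},\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:maxtype}
Let $z\in\cZ(L)_\red$. Among the vertex lattices $\Lambda\supseteq L$ with $z\in\cZ_\Lambda$, choose one of largest type $2t$. Then either $k\leq t=d$, or $t<k$ and $z\in\cZ_\Lambda^\circ$.
\end{lemma}
\begin{proof}
If $t\geq k$, then $\cN_\Lambda\subseteq\cN_{\Lambda'}$ for every minimal $\Lambda'\subseteq\Lambda$, so $t=d$. Let $t<k$, and let $(U_i)$ be the flag of $z$ in $W_\Lambda$. Let $R$ be the radical of $W_\Lambda$. Suppose that $z\notin\cZ_\Lambda^\circ$. Then some $U_i+R$ is stable, by Lemma \ref{lem:cut}(i). Take the largest such $i$. Put $B=U_i+R$ if $U_i$ is the last member of the flag, and $B=(U_i+R)\cap U_{i+1}$ otherwise.

The subspace $B$ is stable by Lemma \ref{lem:cut}(ii). It is non-zero, totally isotropic, orthogonal to $\bar L$, and comparable with all members of the flag. So it defines a vertex lattice $\Lambda'\supseteq L$ of larger type with $z\in\cZ_{\Lambda'}$. This is a contradiction.
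\end{proof}

\begin{lemma}\label{lem:component}
Assume that $k\leq d$, and that $\min I<d$ or $d=0$. Let $\Lambda$ be minimal. Then $\cN_\Lambda$ is an irreducible component of $\cZ(L)_\red$ of dimension $\alpha(d)$, and it determines $\Lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:ZLambda}, $\cN_\Lambda=\cZ_\Lambda$ is irreducible of dimension $\alpha(d)$. The covering \eqref{eq:Zcover} is locally finite, so every irreducible component lies in one of its members. It therefore suffices to show that $\cN_\Lambda\subseteq\cZ_{\Lambda'}$ implies $\Lambda'=\Lambda$. This is clear if $d=0$.

Let $d>0$. Every vertex lattice in $\bV$ of type $2\min I$ containing $\Lambda$ occurs in a point of $\cN_\Lambda$, so it is comparable with $\Lambda'$. As these lattices have the same type, $\Lambda'$ contains all of them or lies in all of them. Their sum is $\Lambda^\sharp$, which is not integral, and their intersection is $\Lambda$. So $\Lambda'\subseteq\Lambda$, and equality holds by minimality.
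\end{proof}

\subsection{Proof of Theorem \ref{thm:A}: non-emptiness and dimension}
Suppose first that $p$ is odd, $m=2k$ and $\bV$ is split. Then $k=d$. For $t<k$, the last member $U_u$ of a flag in $X(W_\Lambda,J'_t)$ is Lagrangian in the split quadratic space $V_\Lambda$. The Lagrangians $U_u$ and $\tau U_u$ belong to the same family, so their intersection has even codimension in each. Hence $U_u$ is stable and $\cZ_\Lambda^\circ$ is empty. By Lemma \ref{lem:maxtype}, $\cZ(L)_\red$ is the union of the $\cN_\Lambda$ with $\Lambda$ minimal. So it is non-empty of dimension $\alpha(d)$. We exclude this case in the rest of the proof of (i).

\smallskip\noindent\emph{Upper bound.} In \eqref{eq:delta} we have $c\geq\max(t,\mu)$. If equality holds, the last term is at most $\epsilon_t$ by Lemma \ref{lem:deep}. In any case $\delta(W_\Lambda,J_t')\leq\beta(t)$. So $\dim\cZ_\Lambda^\circ\leq\alpha(t)+\beta(t)$ by Proposition \ref{prop:flags}(i). The upper bound now follows from Lemma \ref{lem:maxtype} and local finiteness.

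\smallskip\noindent\emph{Lower bound.} If $k\leq d$, a minimal lattice gives a non-empty subvariety of dimension $\alpha(d)$. This accounts for all terms with $t\geq k$, because $\alpha$ is non-decreasing and $\beta$ vanishes there.

Let $t<k$ and $t\leq d$, and put $c=\max(t,\mu)$. By Lemma \ref{lem:deep} there is a deep lattice $\Lambda'$ of type $2c$, which we take to be even if $\epsilon_t=1$. Choose a vertex lattice $\Lambda\supseteq\Lambda'$ of type $2t$. The lattice $\Lambda^\flat$ contains $\Lambda'$ and has type at least $2c$. So $\Lambda^\flat=\Lambda'$, and $\delta(W_\Lambda,J'_t)=\beta(t)$. If $\cZ^\circ_\Lambda$ is non-empty, it has dimension $\alpha(t)+\beta(t)$, as required. If it is empty, we claim that
\begin{equation}\label{eq:degenerate}
k\leq d\qquad\text{and}\qquad\beta(t)\leq d-t^+.
\end{equation}
To see this, we apply Proposition \ref{prop:flags}(ii) to $W_\Lambda$, with $j_u=k-t$.

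Let $p=2$. Then $k\leq d$. The maximal totally isotropic subspaces of $W_\Lambda$ correspond to the minimal lattices in $\Lambda$, so $\ell+s/2=d-t\geq j_u$. Hence emptiness forces $s=0$. In that case $\beta(t)=\dim W_\Lambda-(t^+-t)=d-t^+$.

Let $p$ be odd. Then $s=m-2c$ and $\ell+s/2=m/2-t\geq j_u$. If $m$ is even and $\bV$ is non-split, then $\bar W_\Lambda$ is non-split and $\cZ_\Lambda^\circ$ is non-empty. In the remaining cases $d=\lfloor m/2\rfloor$ and $2k<m$. Emptiness then forces $s\leq2$, and so $m-1-c\leq d$. This proves \eqref{eq:degenerate}.

Finally, \eqref{eq:degenerate} implies $\alpha(t)+\beta(t)\leq\alpha(d)$. Indeed, if $\min I<d$, then
\[\alpha(t)+\beta(t)\leq t+d^-+d-t^+<\alpha(d).\]
Otherwise $I=\{d\}$, and $\alpha(t)=\alpha(d)=d-t^+=0$. This proves the lower bound. The argument also shows that $\cZ(L)$ is non-empty. So (i) and the criterion for non-emptiness are proved.

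If $I=\{0\}$, Lemma \ref{lem:maxtype} shows that $\cZ(L)_\red$ is the union of the $\cN_\Lambda$ with $\Lambda$ minimal. Since $\alpha(d)=d$, assertion (ii) follows from Lemma \ref{lem:component}.\qed

\begin{proof}[Proof of Corollary \ref{cor:vertex}]
For $t\geq k$ the largest value of $\alpha(t)+\beta(t)$ is $d+k$. For $t<k$ we have $\alpha(t)=0$ and $\beta(t)\leq\beta(0)=m-1-\mu-k+\epsilon$. Now apply Theorem \ref{thm:A}(i) and Lemma \ref{lem:component}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}: connectedness}
Assume that $p=2$ or $2k<m$. Then $k\leq d$. Let $Z$ be a connected component of $\cZ(L)_\red$. Choose $\Lambda\supseteq L$ of largest type $2t$ such that $Z$ meets $\cZ_\Lambda$.

Suppose that $t<k$. Then $Z\cap\cZ_\Lambda\subseteq\cZ_\Lambda^\circ$ by Lemma \ref{lem:maxtype}. So a connected component of $X(W_\Lambda,J'_t)$ lies in $X^\circ(W_\Lambda,J'_t)$. By Proposition \ref{prop:flags}(iv), $p$ is odd and $k-t=m/2-t$. This contradicts our assumption. Hence $t=d$, and $Z$ contains the irreducible set $\cN_\Lambda$ for a minimal $\Lambda$.

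By Lemma \ref{lem:minimal}(iii), it remains to connect $\cN_{\Lambda_1}$ and $\cN_{\Lambda_2}$ when $\Lambda_1$ and $\Lambda_2$ are minimal and lie in a deep lattice $\Lambda$ of type $2d-2$. The set $\cZ_\Lambda$ meets both of them, since each inclusion $\Lambda_i\subset\Lambda$ extends to a chain of vertex lattices in $\bV$ of all types up to $2d$.

We check that $\cZ_\Lambda$ is connected. If $k<d$, the second factor in \eqref{eq:ZLambda} is a point. If $k=d$, it is the variety of isotropic lines in $V_\Lambda$, where $\dim V_\Lambda=m-2k+2$. For $p=2$ this is a projective space. For odd $p$ it is a smooth quadric of positive dimension. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:A}: irreducibility}
Suppose that $k>d$. Then $p$ is odd, $m=2k$ and $\bV$ is non-split, so none of (a), (b), (c) holds. The map $\tau$ preserves $X(W_\Lambda,J_t')$ and exchanges the two families of Lagrangians in $V_\Lambda$. So every non-empty $\cZ_\Lambda$ is disconnected. An irreducible $\cZ(L)_\red$ would be equal to some $\cZ_\Lambda$. Hence $\cZ(L)_\red$ is reducible.

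Now let $k\leq d$. The hypothesis of (iv) ensures that Lemma \ref{lem:component} applies. So $\cZ(L)_\red$ is irreducible if and only if there is a unique minimal lattice $\Lambda_{\min}$ and $\cZ(L)_\red=\cN_{\Lambda_{\min}}$.

By Lemma \ref{lem:minimal}(iii), the minimal lattice is unique if and only if $V_\Lambda$ has a unique maximal totally isotropic subspace for every deep $\Lambda$. A non-degenerate symmetric space over $\bk$ has more than one such subspace if and only if it contains two non-orthogonal isotropic vectors. This always happens in dimension at least $3$. A plane contains such vectors exactly when it is split, if $p$ is odd, or alternating, if $p=2$. By Lemma \ref{lem:deep}, the largest dimension of $V_\Lambda$ for deep $\Lambda$ is $r$. The same lemma shows that the minimal lattice is unique exactly in the cases (a), (b) and
\begin{center}
(c$'$)\quad $r=2$, $p$ is odd and $\bV_2$ is non-split.
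\end{center}

In cases (a) and (b), the form on every $W_\Lambda$ has rank at most one, because $\bar L^\perp/\bar L=V_{\Lambda^\flat}$. So all $\cZ_\Lambda^\circ$ are empty, and $\cZ(L)_\red=\cN_{\Lambda_{\min}}$ by Lemma \ref{lem:maxtype}. In case (c$'$) the same equality holds if $k=0$.

It remains to treat (c$'$) with $k>0$. Choose a self-dual lattice $\Lambda\supseteq\Lambda_{\min}$. Since $\mu=d$, we have $\Lambda^\flat=\Lambda_{\min}$, and $\bar W_\Lambda$ is a non-split plane. By Proposition \ref{prop:flags}(ii), $\cZ_\Lambda^\circ$ is non-empty. The flag of a point of $\cZ_\Lambda^\circ$ does not lie in the radical $\bar L$ of $W_\Lambda$. So $M_k$ does not contain $\Lambda^\flat$, and the point is not in $\cN_{\Lambda_{\min}}$. This proves (iv) and completes the proof of Theorem \ref{thm:A}.\qed

\section{Flatness for principal polarizations}\label{sec:flat}
In this section $\cN=\cN^{\{0\}}$. For $p=2$, self-dual Hermitian lattices over $\Oo_{\breve F}$ of the same rank need not be isometric, and the usual local model diagram is not available. We use instead the connectedness of $\cN$, which is the case $L=0$ of Theorem \ref{thm:A}(iii).

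\subsection{The Kr\"amer model}
For a point $(X,\iota,\lambda,\varrho)$ of $\cN$ over a ring $R$, let $D$ be the value on $R$ of the covariant relative crystal of $X$. Let $\cF\subset D$ be the Hodge filtration, so that $D/\cF=\Lie X$. Put
\[\xi=\iota(\pi)-\pi,\qquad\eta=\iota(\pi)-\bar\pi.\]
The space $\cN^\Kra$ classifies in addition a local direct summand $\cL\subseteq\cF$ of rank one with $\eta\cL=0$ and $\xi\cF\subseteq\cL$. The morphism $\cN^\Kra\to\cN$ is projective. Its fiber over a $\kb$-point is a point if $\xi\cF\neq0$, and it is $\mathbb P^{n-1}$ otherwise. Hence it is surjective, and $\cN^\Kra$ is connected.

Let $R'\to R$ be a surjection, with square-zero kernel, of Artinian local $\Oo_{\breve F}$-algebras with residue field $\kb$. Fix an $R$-point of $\cN^\Kra$, and let $D$ now denote the value of the crystal on $R'$.

\begin{lemma}\label{lem:alternating}
The perfect skew-symmetric form $\langle\,,\rangle$ on $D$ induced by $\lambda$ is alternating.
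\end{lemma}
\begin{proof}
Consider the deformations of $(X,\lambda)\otimes\kb$, without the action $\iota$. The form on the Dieudonn\'e module is alternating, since that module is torsion free. So the tangent space of the deformation functor is that of a Lagrangian Grassmannian, and it has dimension $n(n+1)/2$.

Choose a symplectic basis adapted to the Hodge filtration. Twist the display by the unipotent symplectic matrix whose off-diagonal block has Teichm\"uller entries $[t_{ij}]=[t_{ji}]$. This is the standard construction of \cite[Section 2.2]{Z}. It gives a polarized deformation over $\Oo_{\breve F}[[t_{ij}]]$ with injective Kodaira--Spencer map, which is therefore universal. So $(X,\lambda)$ lifts to $R'$, and $D$ with its form is obtained by base change from a ring without $2$-torsion.
\end{proof}

\begin{lemma}\label{lem:hypersurface}
Every complete local ring of $\cN^\Kra$ at a $\kb$-point has the form $\Oo_{\breve F}[[t_1,\dots,t_n]]/(f)$. At some point it is a power series ring in $n-1$ variables.
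\end{lemma}
\begin{proof}
The module $D$ is free over $\Oo_F\otimes_{\Oo_{F_0}}R'$, by Nakayama's lemma. We have $\xi\eta=0$ and $\eta-\xi=\theta$, and the adjoint of $\xi$ is $-\eta$. So $\ker\xi=\eta D$ and $\ker\eta=\xi D$ are Lagrangian direct summands.

Let $P$ be the $R'$-scheme of pairs $(\cL,\cF)$, where $\cL$ is a line in $\xi D$ and $\cF$ is a Lagrangian contained in $\cW=\xi^{-1}(\cL)$. The module $\cW$ has rank $n+1$ and contains the Lagrangian $\eta D$. By Lemma \ref{lem:alternating}, the choice of $\cF$ is the choice of an arbitrary line in the rank two module $\cW/\cW^\perp$. Thus $P$ is a $\mathbb P^1$-bundle over $\mathbb P^{n-1}$.

Since $\xi$ acts on $\cL$ by $-\theta$, we have $\cL\subseteq\cW$. So the condition $\cL\subseteq\cF$ is the vanishing of the map of line bundles $\cL\to\cW/\cF$. It defines a closed subscheme $H\subseteq P$, locally by one equation. On $H$ the module $\cF$ is $\Oo_F$-stable. The operator $\iota(\pi)$ acts by $\bar\pi$ on $\cL$ and by $\pi$ on $\cF/\cL$. By duality, $D/\cF$ satisfies the conditions of Definition \ref{def:RZ}(i). By Grothendieck--Messing theory, the lifts of our point of $\cN^\Kra(R)$ to $R'$ correspond to the lifts of the associated point of $H(R)$.

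If the equation of $H$ has non-zero differential at the closed point, then $H$ is smooth there. In that case $\cN^\Kra$ is formally smooth of relative dimension $n-1$ at the point.

Otherwise the tangent space of the special fiber has dimension $n$. Write the complete local ring as $Q/\mathfrak a$, where $Q=\Oo_{\breve F}[[t_1,\dots,t_n]]$ has maximal ideal $\mathfrak m$ and $\mathfrak a\subseteq(\pi)+\mathfrak m^2$. For $N\geq2$ take
\[R'=Q/(\mathfrak m\mathfrak a+\mathfrak m^N),\qquad R=Q/(\mathfrak a+\mathfrak m^N).\]
Lift the tautological point of $H(R)$ to $P(R')$. The value of the equation of $H$ at this lift is the class of some $f\in\mathfrak a$. So $Q/\mathfrak a\to R$ lifts to a map $Q/\mathfrak a\to R'/(f)$. This map is surjective, as one sees on relative cotangent spaces, and it kills $\mathfrak m^N$. Comparing lengths gives $R'/(f)=R$. For large $N$, the lemmas of Artin--Rees and Nakayama give $\mathfrak a=(f)$.

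Finally, consider the point $\bX$ of $\cN$, where $\cF=\xi D$. Let $x$ be a generator of the Dieudonn\'e module of the first factor of $\bX=\bY^n$, and let $\cL$ be spanned by $\xi x$. By \eqref{eq:form}, $\langle\iota(\pi)x,x\rangle=u\,h(x,x)$ is a unit. Since $x\in\cW$, we get $\cL\not\subseteq\cW^\perp$. So the equation of $H$ has a simple zero on $\mathbb P(\cW/\cW^\perp)$, and we are in the formally smooth case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\Spf B$ be a connected affine open subset of the special fiber $\cN^\Kra\otimes\kb$. The ring $B$ is a quotient of a ring $\kb[x_1,\dots,x_a][[y_1,\dots,y_b]]$. The latter is a regular domain whose maximal ideals all have the same height. So each irreducible component of $\Spec B$ has the same dimension at all of its closed points.

By Lemma \ref{lem:hypersurface}, $B$ has embedding dimension at most $n$ at every closed point. Suppose that an irreducible component has dimension $n$. Then $B$ is regular at its closed points. So it meets no other component, and it is all of $\Spec B$. Since $\cN^\Kra$ is connected, the local rings of its special fiber have dimension $n$ either at all $\kb$-points or at none.

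The last assertion of Lemma \ref{lem:hypersurface} excludes the first possibility. Hence the power series $f$ in that lemma is never divisible by $\pi$. So $\cN^\Kra$ is flat of relative dimension $n-1$. The surjective map $\cN^\Kra\to\cN$ then factors through the flat closure of $\cN$, which proves the last assertion.\qed

\section{Special cycles on unitary Shimura varieties}\label{sec:global}
\subsection{The integral model}
Let $F/F_0$, $\Phi$, $\varphi_0$ and $E$ be as in the introduction. Consider the stack over $\Oo_E$ of tuples $(A_0,\iota_0,\lambda_0,A,\iota,\lambda)$. Here $A_0$ and $A$ are abelian schemes with $\Oo_F$-actions and with principal polarizations whose Rosati involutions induce the conjugation. For $a\in\Oo_F$, the characteristic polynomials on $\Lie A_0$ and $\Lie A$ are required to be
\begin{equation}\label{eq:Kottwitz}
\prod_{\varphi\in\Phi}(Y-\bar\varphi(a))\quad\text{and}\quad(Y-\varphi_0(a))(Y-\bar\varphi_0(a))^{n-1}\prod_{\varphi\in\Phi\setminus\{\varphi_0\}}(Y-\bar\varphi(a))^n.
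\end{equation}
We let $\cM$ be the closure of the generic fiber in this stack. Under the hypotheses of \cite{Shi}, the model of \cite{RSZ} used there becomes an open and closed substack of $\cM$ after base change to $\Oo_E$.

As in \cite{KR2}, the cycle $\cZ(T)\to\cM$ classifies tuples $x_1,\dots,x_n\in\Hom_{\Oo_F}(A_0,A)$ such that the matrix $(\lambda_0^{-1}x_j^\vee\lambda x_i)$ equals $T$.

\subsection{Proof of Theorem \ref{thm:C}}
Let $\Oo$ be the ring of integers of $\breve E_\nu$, let $p$ be its residue characteristic, and let $z$ be a point of $\cZ(T)$ over its residue field. For $\Psi\subseteq\Hom(F,E)$, let $J_\Psi$ be the kernel of $\Oo_F\otimes_\Z\Oo\to\prod_{\varphi\in\Psi}\Oo$. Take $\Psi=\bar\Phi\setminus\{\bar\varphi_0\}$ and $\Psi'=\Psi\cup\{\varphi_0,\bar\varphi_0\}$. On $\cM_\Oo$, the Hodge filtrations in the de Rham homology of $A_0$ and $A$ satisfy
\begin{equation}\label{eq:Eisenstein}
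\cF_0=J_{\bar\Phi}D_0,\qquad J_{\Psi'}D\subseteq\cF\subseteq J_\Psi D.
\end{equation}
Indeed, these are closed conditions which hold on the generic fiber. Let $B$ be the ring classifying deformations of the tuple underlying $z$, subject to \eqref{eq:Eisenstein}. The complete local ring of $\cM_\Oo$ is the largest $\Oo$-flat quotient of $B$ over which \eqref{eq:Kottwitz} holds after inverting $p$.

By the Serre--Tate theorem we may pass to $p$-divisible groups. Condition \eqref{eq:Eisenstein} prescribes the Hodge filtration of $A_0[p^\infty]$. For a place $v\neq v_0$ of $F_0$ above $p$, it prescribes the filtrations of $A_0[v^\infty]$ and $A[v^\infty]$ by the same ideal. By Grothendieck--Messing theory, these groups and their polarizations deform uniquely. So do the components of the $x_i$ at the places $v\neq v_0$. Thus only $A[v_0^\infty]$ and the components at $v_0$ remain.

We use the following theorem from \cite[Section 1.3]{LMZ}. It concerns $p$-divisible groups with $\Oo_{F,v_0}$-action which satisfy the second condition in \eqref{eq:Eisenstein} and are relatively biformal. The category of these groups is equivalent to that of strict $\Oo_{F_0,v_0}$-modules with $\Oo_{F,v_0}$-action which are formal and have formal dual. The equivalence is $\Oo_{F,v_0}$-linear and compatible with base change and duality. It replaces a Lie algebra by its multiple by $J_\Psi$. No such comparison is needed when $F_{0,v_0}=\Q_p$.

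The equivalence sends $A_0[v_0^\infty]$ to $\cY$. Since $T$ is non-singular, $A$ is isogenous to $A_0^n$ at $z$. So the equivalence applies to $A[v_0^\infty]$. After the choice of a framing, it gives a point $z'$ of $\cN=\cN^{\{0\}}$. The $x_i$ span a lattice $L\subset\bV$ with Gram matrix $T$. Over a flat base the wedge conditions follow from the Kottwitz condition. So the complete local ring of $\cM_\Oo$ is identified with that of $\cN^{\mathrm{fl}}_\Oo$ at $z'$, where $\cN^{\mathrm{fl}}$ is the flat closure of $\cN$. Under this identification $\cZ(T)$ corresponds to $\cZ(L)\cap\cN^{\mathrm{fl}}$.

Let $C$ be the complete local ring at $z$ of the special fiber of $\cZ(T)_\Oo$. Over $\Spec C$, the $x_i$ define an isogeny from $\bY^n$ to the universal formal module, and hence a framing. So the map $\Spf C\to\cN$ extends to $\Spec C$. It follows that an ideal of definition of $\cN$ becomes nilpotent in $C$. Therefore $\dim C$ is the dimension at $z'$ of $(\cZ(L)\cap\cN^{\mathrm{fl}})_\red$. By Theorem \ref{thm:B} this scheme is $\cZ(L)_\red$, and by Theorem \ref{thm:A}(ii) it is purely of dimension $d(L)$. As $z$ was arbitrary, the theorem follows.\qed

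\end{document}
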